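\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}
\DeclareMathOperator{\gap}{\mathsf{gap}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Symmetric products of non-orientable surfaces]{Logarithmic bounds and exact values for the sequential topological complexity of symmetric products of non-orientable surfaces}
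\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SP^n(N_g)$, $n\ge2$, be the $n$-th symmetric product of the closed non-orientable surface of genus $g$. The zero-divisor cup lengths computed by Gonz\'alez and Jauhari confine $\TC_k(SP^n(N_g))$ to an interval whose length can be linear in $n$. For each $k$, we make this length logarithmic in $n$, uniformly in $g$. For $k=2$ and $n\ge4$, we prove
\[
4n-6\lfloor\log_2n\rfloor+4\le\TC_2(SP^n(N_g))\le4n-\alpha(n),
\]
where $\alpha(n)$ is the binary digit sum, and we find the exact value in two new infinite families. We also determine all triples for which $\TC_k(SP^n(N_g))=2nk$. Finally, $\TC_k(SP^n(N_g))$ equals the LS-category of the cofiber of the $k$-th diagonal, except possibly when $k=2$, $n\in\{3,7\}$ and $g>n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The sequential topological complexity $\TC_k(X)$ of \cite{Far,Ru} is the least number of continuous rules, minus one, needed to steer a system with configuration space $X$ through $k$ prescribed states. It lies between the $\Z_2$-zero-divisor cup length $\zcl_k(X)$ and $k\dim(X)$. Projective spaces show that neither estimate need be sharp. Indeed, $\TC_2(P^{2n})$ is the immersion dimension of $P^{2n}$ \cite{FTY}. Milgram's immersions \cite{Mil} push it below $4n$ by about $\alpha(n)$, the number of ones in the binary expansion of $n$. Davis's nonimmersions \cite{Dav84} show that it is $4n-O(\log n)$, although $\zcl_2(P^{2n})$ can be as small as $2n+1$.

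The space $P^{2n}$ is the case $g=1$ of the symmetric product $SP^n(N_g)$. Gonz\'alez and Jauhari \cite{GJ} computed $\zcl_k(SP^n(N_g))$ for all $k$, $n$ and $g$. Their result also bounds from below the LS-category of the cofiber $C_{\Delta_kSP^n(N_g)}$ of the $k$-th diagonal. For $2^e\le n<2^{e+1}$, \cite[Theorem~1.1]{GJ} states that
\begin{equation}\label{eq: zcl2}
\zcl_2(SP^n(N_g))=\min\{2^{e+2}+g-2,\ 2^{e+1}+2n-1\}.
\end{equation}
For $n\ge2$, the accompanying upper bound is $\TC_2\le4n-1$, from \cite{CV}. The two bounds meet only when $n=2^e$. When $n=2^{e+1}-1$ they are at least $n-1$ apart, however large $g$ is.

Our first result improves both bounds.

\begin{thm}\label{thm: k=2}
Let $n\ge2$, $g\ge1$ and $X=SP^n(N_g)$. For every $m\ge1$ with $m+\alpha(m)-1\le n$, we have
\begin{multline*}
4m-2\alpha(m)+\min\{g-1,\ 2(n-m-\alpha(m))+3\}\\
\le\cat(C_{\Delta_2X})\le\TC_2(X)\le4n-\alpha(n).
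\end{multline*}
In particular, if $2^e\le n<2^{e+1}$ with $e\ge2$, then for every $g$,
\[
4n-6e+4\le\cat(C_{\Delta_2X})\le\TC_2(X)\le4n-\alpha(n).
\]
\end{thm}

The choice $m=2^e$ gives \eqref{eq: zcl2} when $g\ge2n-2^{e+1}+2$, and one less for smaller $g$. The gain comes from taking $m$ close to $n$. The upper bound is a case of Theorem~\ref{thm: flag}, which turns suitable axial maps of projective spaces into motion planners for $SP^n(N_g)$. That theorem also yields exact values.

\begin{thm}\label{thm: exact}
Let $e\ge2$. Then
\[
\TC_2(SP^n(N_g))=\begin{cases}
4n-4&\text{if }n=2^e+1\text{ and }g=2;\\
4n-3&\text{if }n=2^e+1\text{ and }g\ge3;\\
4n-5&\text{if }n=2^e+2\text{ and }g\ge5.
\end{cases}
\]
\end{thm}

For $k\ge3$, write $\gap_k(X)=k\dim(X)-\zcl_k(X)$. By \cite{Dav18},
\begin{equation}\label{eq: G}
G:=\gap_k(P^{2n})=\max_i\{0,\ 2^{i+1}-1-kZ_i\}.
\end{equation}
Here $Z_i=2^{i+1}-1-(2n\bmod2^{i+1})$, which is odd, and $i$ ranges over the leading positions of the maximal blocks of at least two ones in the binary expansion of $2n$. Theorem~1.5 of \cite{GJ} states that
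\begin{equation}\label{eq: gapk}
\gap_k(SP^n(N_g))=\begin{cases}
\max\{0,\ G-(k-1)(g-1)\}&\text{if $k$ is odd or }k(g-1)\le G;\\
\max\{0,\ \frac12(G+1-(k-2)(g-1))\}&\text{otherwise.}
\end{cases}
\end{equation}
For fixed $k$ and $g$, this gap can be $2n-O(1)$. We show that the true deficit of $\TC_k$ is at most logarithmic, and that it vanishes only when the gap does.

\begin{thm}\label{thm: k ge 3}
Let $k\ge3$, $g\ge1$ and $2^e\le n<2^{e+1}$ with $e\ge1$.
\begin{enumerate}[(a)]
\item We have $\TC_k(SP^n(N_g))=2nk$ if and only if
\[
2\left\lfloor\tfrac{k-1}2\right\rfloor(g-1)\ge\gap_k(P^{2n}).
\]
Moreover, $\TC_k(SP^n(N_g))=2nk-1$ whenever $\gap_k(SP^n(N_g))=1$.
\item We have $\TC_k(SP^n(N_g))\ge2nk-5k\,2^ke$.
\end{enumerate}
\end{thm}

The ``if'' part of (a) is in \cite[Corollary~1.6]{GJ}. There, the equality of $\TC_k$ with the category of the cofiber is obtained for $k\ge3$ in the maximal case, and for $k=2$ when $n=2^e$. It holds almost without restriction.

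\begin{thm}\label{thm: cofiber}
Let $n,k\ge2$ and $g\ge1$. Then
\[
\TC_k(SP^n(N_g))=\cat(C_{\Delta_kSP^n(N_g)}),
\]
except possibly when $k=2$, $n\in\{3,7\}$ and $g>n$. In those cases the two numbers differ by at most one.
\end{thm}

We do not obtain a formula for $\TC_k(SP^n(N_g))$ valid for all parameters. Such a formula would solve the immersion problem for $P^{2n}$.

\subsection*{Notations and conventions}
We assume $n\ge2$ throughout, and $e=\lfloor\log_2n\rfloor$. The Hopf line bundle over a real projective space is $L$, and $L_r$ is its pullback from the $r$-th factor of a product. A map is \emph{$c$-connected} if it induces an isomorphism on $\pi_j$ for $j<c$ and an epimorphism on $\pi_c$. We write $\nu$ for the $2$-adic valuation, and use freely that $\nu\binom{a+b}a=\alpha(a)+\alpha(b)-\alpha(a+b)$.

\section{Preliminaries and related work}

\subsection{A model for $SP^n(N_g)$}
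Let $\T=\C^*/\R^*$ be the circle group of real lines in $\C$. A map $\chi$ from a space to $\T$ determines a real line bundle $\mu(\chi)$ with fiber $\C/\chi$, and $\mu(\chi\chi')\cong\mu(\chi)\otimes\mu(\chi')$. Fix distinct points $p_1,\ldots,p_g\in\C$, and let $\mathcal P_n$ be the space of complex polynomials of degree at most $n$. Set
\[
Y=Y_{n,g}:=\{(f,\ell_1,\ldots,\ell_g)\in(\mathcal P_n\setminus0)\times\T^g\mid f(p_i)\in\ell_i\text{ for all }i\}/\C^*.
\]
Let $V=\{f\in\mathcal P_n\mid f(p_g)\in\R\}$, so that $P(V)=P^{2n}$. Normalizing $\ell_g=\R$ identifies $Y$ with the zero set of the section $(f(p_i)\bmod\ell_i)_{i<g}$ of
\begin{equation}\label{eq: bundle}
\bigoplus_{i=1}^{g-1}L\otimes\mu(\ell_i)\longrightarrow P^{2n}\times\T^{g-1}.
\end{equation}
In particular, $Y\subset B:=P^\infty\times\T^{g-1}$. Put $\pi=\pi_1(B)$ and
\[
c:=\max\{n,\ 2n+1-g\}.
\]

\begin{proposition}\label{prop: model}
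The above section is transverse to zero, the closed $2n$-manifold $Y$ is homotopy equivalent to $SP^n(N_g)$, and the inclusion $Y\to B$ is $c$-connected.
\end{proposition}

\begin{proof}
Consider a zero of the section. If $f(p_i)\ne0$, rotating $\ell_i$ spans the $i$-th summand. At most $n$ indices remain, and interpolation at those points and at $p_g$ shows that varying $f$ maps onto the remaining summands. This proves transversality.

The surface $Y_{1,g}$ is the real blow-up of $\C P^1$ at $g$ points, so it is $N_g$. Multiplying polynomials and lines gives a map $SP^n(N_g)\to Y$ over $SP^n(\C P^1)=\C P^n$. Over a polynomial with multiplicity $m_i$ at $p_i$, this map is a translate of the product of the multiplication maps $SP^{m_i}(\T)\to\T$ with $m_i>0$. Their fibers are simplices \cite{Mor}. So the map is onto and its fibers are products of simplices. By Smale's Vietoris theorem \cite{Sma}, it is a homotopy equivalence.

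For $i<g$, rotating $\ell_i$ over a polynomial that vanishes at $p_i$ and at no other $p_j$ gives the $i$-th generator of $\pi_1(\T^{g-1})$. Also, a generic projective line in $P(V)$ lifts to $Y$. Hence $\pi_1(Y)\to\pi$ is onto. It is an isomorphism because both groups are $\Z^{g-1}\oplus\Z_2$. The universal cover of $SP^n(N_g)$ is $(n-1)$-connected \cite{Ja}, so $Y\to B$ is $n$-connected. Finally, if $g\le n+1$, interpolation shows that $Y\to\T^{g-1}$ is a bundle of linear subspaces $P^{2n+1-g}\subset P^{2n}$. Then $Y\to B$ is $(2n+1-g)$-connected.
\end{proof}

\subsection{The difference map}
Regard $B$ as a topological abelian group, and define
\[
\delta_k\colon Y^k\to B^{k-1},\qquad\delta_k(y_1,\ldots,y_k)=(y_2-y_1,\ldots,y_k-y_1).
\]
Let $\D_k$ be the least $d$ such that $\delta_k$ can be deformed into the $d$-skeleton.

\begin{proposition}\label{prop: compare}
For $X=SP^n(N_g)$ and $k\ge2$, we have
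\[
\zcl_k(X)\le\D_k\le\cat(C_{\Delta_kX})\le\TC_k(X)\le\max\{\D_k,\ 2nk-c+1\}.
\]
\end{proposition}

\begin{proof}
We may replace $X$ by $Y$. By \cite[Proposition~6.1]{GJ}, the ideal of zero-divisors is generated by degree one classes in the image of $\delta_k^*$. This gives the first inequality. The second holds because $\delta_k$ factors through $C:=Y^k/\Delta_kY$, and a map from a space of category $d$ to an aspherical complex deforms into the $d$-skeleton.

Let $P\to Y^k$ be the end-point fibration on $k$-tuples of paths with a common origin. Let $J_d\to Y^k$ be its $(d+1)$-fold fiberwise join, whose fiber is $(d-1)$-connected. By \cite{Sch}, $J_d$ has a section if and only if $\TC_k(Y)\le d$.

Take $d=\TC_k(Y)$. Then $d\ge\zcl_k(Y)\ge\zcl_2(Y)>2n$, so any two sections of $J_d$ over the diagonal are vertically homotopic. Thus there is a global section that, over the diagonal, consists of constant paths in the first join factor. Projecting paths to $C$ turns it into a section of the $d$-th Ganea fibration of $C$. This proves the third inequality.

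Now let $d=\max\{\D_k,2nk-c+1\}$. Let $\widehat P\to Y^k$ be the pullback along $\delta_k$ of the universal cover of $B^{k-1}$. Since $d\ge\D_k$, its $(d+1)$-fold fiberwise join has a section. There is a map $P\to\widehat P$ over $Y^k$ which on fibers is $(\Omega Y)^{k-1}\to\pi^{k-1}$. This fiber map is $(c-1)$-connected, so its $(d+1)$-fold join is $(d+c-1)$-connected. As $2nk\le d+c-1$, the section lifts to $J_d$.
\end{proof}

\subsection{Relation to earlier work}
The difference map has been used to study $\TC$ and the cofiber of the diagonal in \cite{Dr16,CV,CAC}. The number $\D_k$ is a form of the $\mathcal D$-topological complexity of \cite{FGLO}. For $k=2$, the third inequality of Proposition~\ref{prop: compare} is in \cite{GV}. That $SP^n(N_g)$ is a projective bundle over a torus for large $n$ is due to Dupont and Lusztig \cite{DL}; see also \cite{CG}.

The maximality argument of Section~\ref{sec: max} follows \cite{CV,CAC}. The latter paper treats $P^{2^r-2}$ for even $k$. We add the observation that the question always reduces to $\Z_2$-coefficients.

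For $g=1$, Theorem~\ref{thm: k=2} gives nothing new. Its numerical form comes from Davis's theorem that $P^{2(m+\alpha(m)-1)}$ does not immerse in $\R^{4m-2\alpha(m)}$ \cite{Dav84}, which is one unit stronger in that case. Davis also used $BP$ to bound $\TC_k(P^{2n})$ for $k\ge3$ in certain families \cite{DavBP}, building on \cite{SW}. Section~\ref{sec: lower} uses the same kind of classes, but evaluates them in Drinfeld's ring of level structures. The bilinear map of Proposition~\ref{prop: bilinear} is a variant of Milgram's modified polynomial multiplication \cite{Mil}.

\section{Consequences and observations}

\begin{ex}
Take $n=51$, as in \cite[Example~3.1]{GJ}. The bounds there give
\[
\min\{126+g,165\}\le\TC_2(SP^{51}(N_g))\le203.
\]
Theorem~\ref{thm: k=2} with $m=48$ gives
\[
193\le\TC_2(SP^{51}(N_g))\le200\qquad\text{for all }g\ge6.
\]
Since $\gap_4(P^{102})=27$, Theorem~\ref{thm: k ge 3} shows that $\TC_4(SP^{51}(N_g))=408$ exactly when $g\ge15$, and that $\TC_4(SP^{51}(N_{14}))=407$.
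\end{ex}

\begin{corollary}
For a set of integers $n$ of density one, and for all $g$, the number $4n-\TC_2(SP^n(N_g))$ lies between $e/3$ and $6e$. If $n\ge4$ and $\zcl_2(SP^n(N_g))=\TC_2(SP^n(N_g))$, then $n\le2^e+3e-3$.
\end{corollary}

\begin{proof}
The inequality $\alpha(n)\ge e/3$ holds on a set of density one, so the first claim follows from Theorem~\ref{thm: k=2}. For the second, that theorem and \eqref{eq: zcl2} give $4n-6e+4\le2^{e+1}+2n-1$.
\end{proof}

The next result replaces the degree estimates of \cite[Theorem~4.3]{GJ} by an equality.

\begin{corollary}
Let $k_0$ be the largest $k\ge2$ with $\gap_k(SP^n(N_g))>0$. Then $(1-t)^2\sum_{k\ge1}\TC_{k+1}(SP^n(N_g))\,t^k$ is a polynomial of degree exactly $k_0+1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop: max} below, the series differs from $2n(2t-t^2)/(1-t)^2$ by a polynomial of degree exactly $k_0-1\ge1$.
\end{proof}

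\begin{remark}
As noted in \cite[Remark~4.2]{GJ}, $\TC_2$ agrees with the monoidal topological complexity $\TC^M$ on these spaces. So Theorem~\ref{thm: cofiber} confirms the equality $\TC^M(X)=\cat(C_{\Delta_2X})$ proposed in \cite{Dr14} for $X=SP^n(N_g)$, for all $g$ and all $n\ge2$ other than $3$ and $7$.
\end{remark}

\section{Maximality and the cofiber of the diagonal}\label{sec: max}

\begin{proposition}\label{prop: max}
For $k\ge2$, we have $\TC_k(Y)=2nk$ if and only if $\zcl_k(Y)=2nk$.
\end{proposition}

\begin{proof}
Assume $\zcl_k(Y)<2nk$. Since $c\ge2$, Proposition~\ref{prop: compare} reduces us to showing $\D_k<2nk$. Put $\Gamma=\pi^{k-1}$. The only obstruction to deforming $\delta_k$ into the $(2nk-1)$-skeleton has the form $\delta_k^*\beta$, where $\beta\in H^{2nk}(\Gamma;Q)$ for some $\Gamma$-module $Q$.

Let $\widetilde\Z$ be the orientation module of $Y^k$. Let $R$ be its module of coinvariants under the diagonal subgroup, which is the kernel of $\pi^k\to\Gamma$. Since $Y$ is non-orientable, $R=\Z_2$ for odd $k$, while for even $k$ it is $\Z$ with a non-trivial action. Let $\mathfrak m\in H_{2nk}(\Gamma;R)$ be the image of the fundamental class. Poincar\'e duality identifies $\delta_k^*\beta$ with
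\[
\langle\beta,\mathfrak m\rangle\in(Q\otimes R)_\Gamma=(Q\otimes\widetilde\Z)_{\pi^k}.
\]
So it suffices to prove $\mathfrak m=0$.

The ring $H^*(\Gamma;\Z_2)$ is generated in degree one, and its generators pull back to zero-divisors. Hence $\mathfrak m$ reduces to zero mod $2$. This settles odd $k$. For even $k$, it shows that $\mathfrak m$ is divisible by $2$. But some element of the abelian group $\Gamma$ acts on $R$ by $-1$, and central elements act trivially on homology. Thus $2H_*(\Gamma;R)=0$, and $\mathfrak m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: k ge 3}(a)]
For even $k$, the number $G$ is zero or odd. It follows that \eqref{eq: gapk} vanishes exactly when $2\lfloor(k-1)/2\rfloor(g-1)\ge G$. Now apply Proposition~\ref{prop: max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cofiber}]
By Proposition~\ref{prop: compare}, equality holds as soon as
\begin{equation}\label{eq: range}
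2nk-\D_k\le\max\{n-1,\ 2n-g\}.
\end{equation}
The left side is at most $\gap_k(Y)$.

\smallskip\noindent\textbf{Case (1): $k\ge3$.} Since $2^{i+1}-1-Z_i\le2n$ and $Z_i\ge1$, formula \eqref{eq: G} gives $G\le\max\{0,2n-k+1\}$. So the first line of \eqref{eq: gapk} is at most $\max\{0,2n-g\}$. The second line, where $k\ge4$, is at most $n-1$.

\smallskip\noindent\textbf{Case (2): $k=2$.} By \eqref{eq: zcl2},
\[
\gap_2(Y)=\max\{4n-2^{e+2}+2-g,\ 2n-2^{e+1}+1\}.
\]
The first entry is at most $2n-g$. The second is at most $n-1$, unless $n=2^{e+1}-1$, when it equals $n$. So \eqref{eq: range} can fail only if $n=2^{e+1}-1$ and $g>n$, and then by at most one. If $e\ge3$, the bound $\D_2\ge4n-6e+4$ proved in Subsection~\ref{subsec: lower2} gives \eqref{eq: range}, because $6e\le n+3$. This leaves $n=3$ and $n=7$.
\end{proof}

\section{Lower bounds}\label{sec: lower}

\subsection{General preparation}
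Let $E$ be Morava $E$-theory of height $k$ over $\overline{\mathbb F}_2$, with formal group law $F$ over $E^0$. We use Drinfeld's ring $A$ of level structures on $F$ \cite[Proposition~4.3]{Dri}. It is a quotient of $E^0[[x_1,\ldots,x_k]]$, and it is a complete regular local ring with regular system of parameters $x_1,\ldots,x_k$. In $A[[z]]$, the series $[2](z)$ is a unit multiple of $\prod_S(z-x_S)$. Here $S$ runs over the subsets of $\{1,\ldots,k\}$, and $x_S$ is the formal sum of the $x_r$ with $r\in S$. In particular,
\begin{equation}\label{eq: two}
[2](x_r)=0\qquad\text{and}\qquad2=\text{unit}\cdot\prod_{S\ne\varnothing}x_S\qquad\text{in }A.
\end{equation}
Let $I_b=(x_1^{b+1},\ldots,x_k^{b+1})\subset A$. We also write $x_r$ for the $E$-theory Euler class of $L_r\otimes\C$.

\begin{lemma}\label{lem: detect}
If $\theta\in E^0[[x_1,\ldots,x_k]]$ vanishes in $E^0((P^{2b})^k)$, then its image in $A$ lies in $I_b$.
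\end{lemma}

\begin{proof}
The function spectrum $F((\C P^\infty)^k_+,E)$ is an even commutative ring spectrum, and $A/I_b$ is a quotient of its $\pi_0$ by a regular sequence. By \cite[Chapter~V]{EKMM}, there is an even $E$-module $R$, with a unital $E$-bilinear product, such that $\pi_0R=A/I_b$. Let
\[
\beta_r\in R_0(\C P^b)=\Hom_{E^0}(E^0[x]/(x^{b+1}),A/I_b)
\]
be the ring map $x\mapsto x_r$.

The mapping cone $K$ of $P^{2b}\to\C P^b$ has free integral cohomology concentrated in even degrees. So $\widetilde R_0(K)=\Hom_{E^0}(\widetilde E^0(K),A/I_b)$. The image of $\widetilde E^0(K)$ in $E^0(\C P^b)$ is the ideal generated by $[2](x)$, which $\beta_r$ kills. Hence $\beta_r$ lifts to $R_0(P^{2b})$. Pairing $\theta$ with the cross product of these lifts gives the image of $\theta$ in $A/I_b$, which is therefore zero.
\end{proof}

\begin{proposition}\label{prop: criterion}
Let $0\le p\le g-1$ and $a_2,\ldots,a_k\ge0$. If
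\[
x_1^{\lceil p/2\rceil}x_2^{\lfloor p/2\rfloor}\prod_{r=2}^k(x_1+_Fx_r)^{a_r}\notin I_n,
\]
then $\D_k\ge p+2(a_2+\cdots+a_k)$.
\end{proposition}

\begin{proof}
Choose $h$ with $2h+1\in\{g,g+1\}$, and put $Y'=Y_{n,2h+1}$. It maps to $Y$, by forgetting the last line when $g$ is even. We first present $Y'$ as the zero set of a section of a \emph{complex} bundle.

Let $\chi_j=\ell_1\ell_2^{-1}\ell_3\cdots\ell_{2j}^{-1}\ell_{2j+1}$. Normalizing $\chi_h=1$ identifies $Y'$ with the zero set of a section of $L\otimes\bigoplus_{i=1}^{2h+1}\mu(\ell_i)$ over $P^{2n+1}\times T$, where $T=\ker\chi_h$. For $1\le j\le h$, put $\tau_{2j-1}=\ell_{2j}\chi_{j-1}^{-1}$ and $\tau_{2j}=\ell_{2j}\ell_{2j+1}^{-1}$. Then
\[
\chi_{j-1}=\chi_j\tau_{2j},\qquad\ell_{2j}=\chi_j\tau_{2j-1}\tau_{2j},\qquad\ell_{2j+1}=\chi_j\tau_{2j-1}.
\]
So $\tau_1,\ldots,\tau_{2h}$ are coordinates on $T$. They are invariant under $\C^*$, and $\tau_1,\ldots,\tau_{g-1}$ are already defined on $Y$.

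On the $2$-torus with coordinates $\tau_{2j-1},\tau_{2j}$, the bundle $\mu(\tau_{2j})\oplus\mu(\tau_{2j-1}\tau_{2j})\oplus\mu(\tau_{2j-1})$ has $w_1=0$ and $w_2\ne0$. It is therefore $\R\oplus\Lambda_j$, with $\Lambda_j$ a complex line bundle of degree one. Since $\mu(\chi_j)\otimes\C$ is trivial, we get
\[
\mu(\chi_{j-1})\oplus\mu(\ell_{2j})\oplus\mu(\ell_{2j+1})\cong\mu(\chi_j)\oplus\Lambda_j.
\]
By induction, $\bigoplus_i\mu(\ell_i)\cong\R\oplus\bigoplus_j\Lambda_j$. Now $P^{2n+1}\subset P^{2n+2}$ is the zero set of a section of $L$. Thus, with $\xi=L\otimes\C$, the space $Y'$ is the zero set of a section of
\[
\xi\oplus\bigoplus_{j=1}^h\xi\otimes_\C\Lambda_j\longrightarrow P^{2n+2}\times T.
\]
Both here and in \eqref{eq: bundle}, $\xi$ restricts to the pullback of the Hopf bundle over $\C P^n$.

Let $t_{r,i}$ be the degree one class in $E$-theory defined by $\tau_i$ on the $r$-th factor, and consider
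\[
\theta=\prod_{i=1}^p(t_{2,i}-t_{1,i})\prod_{r=2}^k(x_1+_Fx_r)^{a_r}.
\]
On $Y^k$, this class is the pullback by $\delta_k$ of a class of skeletal filtration at least $p+2\sum a_r$. Suppose $\D_k$ is smaller than this number. Then $\theta$ vanishes on $Y^k$, and hence on $(Y')^k$. A class that vanishes on the zero set of a section is annihilated by the Euler class. Therefore
\[
\theta\cdot x_1\cdots x_k\prod_{r=1}^k\prod_{j=1}^h(x_r+u_r\,t_{r,2j-1}t_{r,2j})=0\quad\text{in }E^*((P^{2n+2}\times T)^k),
\]
where each $u_r$ is an invertible power series in $x_r$.

This ring is an exterior algebra on the $t_{r,i}$ over $E^*((P^{2n+2})^k)$, and we extract one coefficient. For $r\ge3$, take all the $t_{r,i}$; this contributes a unit. For $r=1,2$, make the following choice for each $j$:
\begin{itemize}
\item if $2j\le p$, take $t_{1,2j-1}t_{1,2j}$, which contributes $x_1x_2$;
\item if $2j-1=p$, take $t_{1,2j-1}t_{2,2j-1}t_{2,2j}$, which contributes a unit times $x_1$;
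\item if $2j-1>p$, take all four classes, which contributes a unit.
\end{itemize}
So $x_1\cdots x_k$ times the element in the statement vanishes on $(P^{2n+2})^k$. By Lemma~\ref{lem: detect}, this product lies in $I_{n+1}$. Since $x_1,\ldots,x_k$ is a regular sequence, the element itself lies in $I_n$, a contradiction.
\end{proof}

Put $y_1=x_1$, and $y_r=(x_1+_Fx_r)-x_1$ for $r\ge2$. Each $y_r$ is $x_r$ times a unit congruent to $1$ modulo the maximal ideal. So $I_b=(y_1^{b+1},\ldots,y_k^{b+1})$, and $x_1+_Fx_r=y_1+y_r$.

\subsection{The case of $k=2$}\label{subsec: lower2}
We prove the lower bounds of Theorem~\ref{thm: k=2} for $\D_2$. By Proposition~\ref{prop: compare}, this suffices.

By \eqref{eq: two}, $2$ is a unit multiple of $y_1y_2(y_1+y_2)$. Units of $A$ have cube roots, by Hensel's lemma. Multiplying $y_1$ and $y_2$ by a common unit therefore gives parameters $x,y$ with $2=xy(x+y)$. Let $W$ be the Witt ring of $\overline{\mathbb F}_2$. The surjection
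\[
W[[x,y]]/(2-xy(x+y))\longrightarrow A
\]
is an isomorphism, since both rings are regular local of dimension two.

Put $a=\alpha(m)-1$, $n'=m+a$ and $s=2m-a-1$. We claim that
\begin{equation}\label{eq: key}
(x+y)^s\notin(x^{n'},y^{n'+1})\quad\text{in }A.
\end{equation}
Otherwise $(x+y)^s=(2-xy(x+y))H$ for some $H$ in the free $W$-module $W[x,y]/(x^{n'},y^{n'+1})$. After inverting $2$, we can solve for $H$:
\[
H=\sum_{j\ge0}2^{-j-1}(xy)^j(x+y)^{s+j}.
\]
By degree, only $j=a$ contributes to the coefficient of $x^{n'-1}y^{n'}$, which is $2^{-a-1}\binom{2m-1}{m-1}$. But $\nu\binom{2m-1}{m-1}=\alpha(m)-1=a$, so this coefficient is not in $W$. This proves \eqref{eq: key}.

Let $p=\min\{g-1,2(n-n')+1\}$. Then $n'+\lceil p/2\rceil\le n+1$ and $n'+\lfloor p/2\rfloor\le n$. Since $x,y$ is a regular sequence, \eqref{eq: key} implies
\[
x^{\lceil p/2\rceil}y^{\lfloor p/2\rfloor}(x+y)^s\notin I_n.
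\]
Proposition~\ref{prop: criterion} gives $\D_2\ge2s+p$, which is the first lower bound.

If $e\ge2$, take $m=n-e+1$. Then $m<2^{e+1}-1$, so $\alpha(m)\le e$ and $m+\alpha(m)-1\le n$. We obtain $\D_2\ge4m-2e=4n-6e+4$. \qed

\subsection{Proof of Theorem~\ref{thm: k ge 3}(b)}
Let $2^t$ be the least power of $2$ greater than $2^ke$, and let $m$ be the largest multiple of $2^t$ with $m\le n-2^{k-1}e$. Then $m>n-5\cdot2^{k-1}e$. It suffices to show $\D_k\ge2km$, and we may assume $m>0$.

Put $a=\alpha(m)\le e$ and $b=m+2^{k-1}a\le n$. By Proposition~\ref{prop: criterion}, it is enough to prove
\[
\theta:=(y_1+y_2)^{2m}(y_1+y_3)^m\cdots(y_1+y_k)^m\notin I_b.
\]
Consider a monomial $y_1^{i_1}\cdots y_k^{i_k}$ of $\theta$ with all exponents at most $b$. Its coefficient is $\binom{2m}{i_2}\prod_{r\ge3}\binom m{i_r}$. The exponents sum to $km$, and $i_r\le m$ for $r\ge3$. Hence
\[
|i_2-m|\le b-m<2^t,\qquad0\le m-i_r\le2(b-m)<2^t\quad(r\ge3).
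\]
For $0<j<2^t$, the number $\binom mj$ is even, and
\[
\nu\tbinom{2m}{m+j}=\alpha(m+j)+\alpha(m-j)-a\ge(a+1)+a-a=a+1.
\]
So the coefficient of $(y_1\cdots y_k)^m$ has valuation $a$, and all the other coefficients under consideration have larger valuation.

The associated graded ring of $A/I_b$ is $\overline{\mathbb F}_2[y_1,\ldots,y_k]/(y_1^{b+1},\ldots,y_k^{b+1})$. By \eqref{eq: two}, the leading form of $2$ in $A$ is a non-zero multiple of $\Pi=\prod_{S\ne\varnothing}\sum_{r\in S}y_r$. Thus, modulo $I_b$ and terms of higher order, $\theta$ is a unit times $\Pi^a(y_1\cdots y_k)^m$. This non-zero polynomial has degree $b$ in each variable, since $\Pi$ has degree $2^{k-1}$ in each variable. Therefore $\theta\notin I_b$. \qed

\section{Upper bounds for $k=2$}

\begin{definition}
A map $\sigma\colon P^N\times P^N\to P^d$ is \emph{axial} if $\sigma^*L\cong L_1\otimes L_2$. It is \emph{$r$-flagged} if, in addition,
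\[
\sigma(P^{N-q}\times P^{N-q})\subset P^{d-q}\qquad\text{for }0\le q\le\min\{r,N\}.
\]
\end{definition}

\begin{thm}\label{thm: flag}
If $d\ge3n+1$ and there is a $(g-1)$-flagged axial map $P^{2n}\times P^{2n}\to P^d$, then $\TC_2(SP^n(N_g))\le d$.
\end{thm}

The manifold $Y\times Y$ is the zero set of a section of a vector bundle. We will replace that section by one built from the axial map, on whose zero set the difference map can be compressed explicitly.

\subsection{General preparation}
Let $B^{(d)}$ denote the $d$-skeleton of $B$.

\begin{lemma}\label{lem: change}
Let $\V$ be a vector bundle over a closed manifold $\overline M$. Let $M$ be the zero set of a transverse section, and let $M'$ be the zero set of any continuous section. Assume that $M\to\overline M$ is $n$-connected and that $\dim M\le\min\{d+n,2d-1\}$. If $\delta\colon\overline M\to B$ can be deformed into $B^{(d)}$ on a neighborhood of $M'$, then $\delta|_M$ can be deformed into $B^{(d)}$.
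\end{lemma}

\begin{proof}
Replace $B^{(d)}\to B$ by a fibration and pull it back to $\overline M$. Its fiber is $(d-1)$-connected. Let $\mathcal S$ be its fiberwise unreduced suspension, based at one pole. The other pole defines the stable cohomotopy Euler class $\gamma\in\omega^0(\overline M;\mathcal S)$, the group of homotopy classes of stable sections of $\mathcal S$. This class vanishes wherever the fibration has a section. The converse holds over complexes of dimension at most $2d-1$ \cite[Corollary~3.4]{KW}. So we must show $\gamma|_M=0$.

Let $\gamma(\V)$ be the stable cohomotopy Euler class of $\V$. It vanishes off $M'$, while $\gamma$ vanishes near $M'$. Hence $\gamma(\V)\gamma=0$. This product is the image of $\gamma|_M$ under the Gysin map
\[
\omega^0(M;\mathcal S)\longrightarrow\omega^0(\overline M;\mathcal S\wedge S^{\V}).
\]
By fiberwise Poincar\'e--Atiyah duality \cite[Part~II]{CJ}, the Gysin map is the map induced by $M\subset\overline M$ on $0$-th homology with coefficients in the fiberwise spectrum $\mathcal S\wedge S^{\V-T\overline M}$. The fibers of this spectrum are $(d-\dim M)$-connected, and the pair $(\overline M,M)$ is $n$-connected. So the relative homology vanishes in degrees at most $n+1+d-\dim M$, and in particular in degree $1$. Thus the Gysin map is injective.
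\end{proof}

Identify $\R^{K+1}$ with the real polynomials in $z$ of degree at most $K$. Let $F^q$ be the subspace of multiples of $z^q$, and take $P^{K-q}=P(F^q)$.

\begin{lemma}\label{lem: threshold}
There are an odd map $\vartheta\colon S^K\to S^K$ and open sets $O^q\subset S^K$, empty for $q>K$, with the following properties.
\begin{enumerate}[(1)]
\item We have $\vartheta(O^q)\subset F^q$ for all $q$.
\item Let $\lambda_1,\ldots,\lambda_r$ be distinct, non-zero and sufficiently small real numbers. If $v\in S^K\cap F^q$ vanishes at $p$ of them, then $v\in O^{p+q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\epsilon<(K+1)^{-1/2}$. Let $O^q$ consist of the $v$ whose coefficients of $1,z,\ldots,z^{q-1}$ have absolute value less than $\epsilon$. Define $\vartheta$ by replacing each coefficient $u$ with $\operatorname{sign}(u)\max\{|u|-\epsilon,0\}$ and normalizing. This gives (1). If (2) failed for arbitrarily small $\lambda_i$, a limit of counterexamples would be a unit vector in $F^{p+q}$ lying outside $O^{p+q}$. No such vector exists.
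\end{proof}

\subsection{Proof of Theorem~\ref{thm: flag}}
By Proposition~\ref{prop: compare}, it suffices to show $\D_2\le d$. Let $\overline M=(P^{2n}\times\T^{g-1})^2$, with points $([v],\ell,[w],\ell')$. By Proposition~\ref{prop: model}, $M=Y\times Y$ is the zero set of a transverse section of
\[
\V=\bigoplus_{i=1}^{g-1}\bigl(L_1\otimes\mu(\ell_i)\bigr)\oplus\bigl(L_2\otimes\mu(\ell_i')\bigr).
\]
The inclusion $M\to\overline M$ is $n$-connected, because $Y\to B$ is $n$-connected and $P^{2n}\times\T^{g-1}\to B$ is $2n$-connected. The map $\delta_2$ extends to $\delta\colon\overline M\to B$. The first coordinate of $\delta$ classifies $L_1\otimes L_2$, and the others are $\ell_i^{-1}\ell_i'$. The dimension hypothesis of Lemma~\ref{lem: change} holds, so it remains to find a suitable $M'$.

Lift the flagged axial map to $\widehat\sigma\colon S^{2n}\times S^{2n}\to S^d$, odd in each variable. Apply Lemma~\ref{lem: threshold} to $K=2n$ and to $K=d$, with the same numbers $\lambda_1,\ldots,\lambda_{g-1}$. Put
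\[
\phi(v,w)=\widehat\sigma(\vartheta v,\vartheta w),\qquad v_i=v(\lambda_i),\qquad w_i=w(\lambda_i),\qquad s_i=\phi(v,w)(\lambda_i),
\]
and define complex-valued functions
\[
a_i=v_i+\sqrt{-1}\,s_iw_i,\qquad b_i=-w_i+\sqrt{-1}\,s_iv_i.
\]
The function $a_i$ is odd in $v$ and even in $w$, while $b_i$ is even in $v$ and odd in $w$. So $(a_i\bmod\ell_i,\ b_i\bmod\ell_i')_i$ is a section of $\V$. Let $M'$ be its zero set.

Consider a point of $M'$ and a set $I$ of indices with $\ell_i=\ell_i'$ for all $i\in I$. For $i\in I$, the numbers $a_i$ and $b_i$ lie on one real line, so
\[
0=\operatorname{Im}(\overline{a_i}\,b_i)=s_i(v_i^2+w_i^2).
\]
Let $q$ be the number of $i\in I$ with $v_i=w_i=0$. By Lemma~\ref{lem: threshold}, $v,w\in O^q$, so $q\le2n$ and $\vartheta v,\vartheta w\in F^q$. The flag condition gives $\phi(v,w)\in F^q$. The polynomial $\phi(v,w)$ also vanishes at $\lambda_i$ for the other $|I|-q$ indices of $I$. Therefore
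\[
\phi(v,w)\in O^{|I|}.
\]

This conclusion is an open condition. By compactness, there are a neighborhood $U$ of $M'$ and an open arc $J$ around $1\in\T$ such that, on $U$,
\[
\ell_i^{-1}\ell_i'\in J\text{ for all }i\in I\quad\Longrightarrow\quad\phi(v,w)\in O^{|I|}.
\]
Choose $\kappa\colon\T\to\T$, homotopic to the identity, that sends the complement of $J$ to the $0$-cell. The map
\[
\bigl([\vartheta\phi(v,w)],\ \kappa(\ell_1^{-1}\ell_1'),\ldots,\kappa(\ell_{g-1}^{-1}\ell_{g-1}')\bigr)
\]
is homotopic to $\delta$, because $\vartheta\phi$ is odd in each variable. It sends $U$ into
\[
\bigcup_{|I|\le d}P^{d-|I|}\times\T^I=B^{(d)}.
\]
Lemma~\ref{lem: change} completes the proof. \qed

\subsection{The upper bound in Theorem~\ref{thm: k=2}}
Since $4n-\alpha(n)\ge3n+1$ for $n\ge2$, that bound follows from Theorem~\ref{thm: flag} and the case $N=2n$ of the next result.

\begin{proposition}\label{prop: bilinear}
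For every $N\ge1$, there is an axial map $P^N\times P^N\to P^{2N-\alpha(N)}$ that is $r$-flagged for all $r$.
\end{proposition}

\begin{proof}
Write a real polynomial as $a(z)=a_0(z^2)+za_1(z^2)$, and put $\Delta(a,b)=a_0b_1-a_1b_0$. Define a bilinear map $\beta_N$ on polynomials of degree at most $N$ by $\beta_0(a,b)=ab$ and
\[
\beta_N(a,b)=\bigl(\Delta(a,b),\ \beta_{\lfloor N/2\rfloor}(a_0,b_0)+\beta_{\lfloor N/2\rfloor}(a_1,b_1)\bigr).
\]
The polynomial $\Delta(a,b)$ has degree less than $N$. So the target of $\beta_N$ has dimension
\[
1+\sum_{t\ge0}\lfloor N/2^t\rfloor=2N-\alpha(N)+1.
\]
This dimension increases strictly with $N$. For $N'<N$, the map $\beta_N$ restricts to $\beta_{N'}$, followed by the evident inclusion of targets. So, in suitable coordinates, $\beta_N$ induces the required flagged map once we know that it is nonsingular.

We prove a stronger statement by induction on $N$. Let $f,h,p_1,\ldots,p_s$ be non-zero real polynomials, with $s\ge1$, such that all $fp_j$ and $hp_j$ have degree at most $N$. We claim that
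\[
\sum_j\beta_N(fp_j,hp_j)\ne0.
\]
For $N=0$ the sum is $fh\sum p_j^2$. For $N>0$, the identity $2z\Delta(a,b)(z^2)=a(-z)b(z)-a(z)b(-z)$ gives
\[
\sum_j\Delta(fp_j,hp_j)(z^2)=\Delta(f,h)(z^2)\sum_jp_j(z)p_j(-z).
\]
The last sum is a non-zero polynomial, since it equals $\sum_j|p_j(z)|^2$ on the imaginary axis. So if the first component vanishes, then $f_0h_1=f_1h_0$. In that case $f=\tilde f(z^2)q(z)$ and $h=\tilde h(z^2)q(z)$ for some non-zero polynomials $\tilde f,\tilde h,q$. The second component is then
\[
\sum_j\sum_{\epsilon=0,1}\beta_{\lfloor N/2\rfloor}\bigl(\tilde f\cdot(qp_j)_\epsilon,\ \tilde h\cdot(qp_j)_\epsilon\bigr).
\]
After discarding the terms with $(qp_j)_\epsilon=0$, the induction hypothesis shows that this is non-zero.
\end{proof}

\section{The cases $n=2^e+1$ and $n=2^e+2$}

To prove Theorem~\ref{thm: exact}, we deform known axial maps until they are flagged.

\begin{lemma}\label{lem: shrink}
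Let $\sigma\colon P^{N+1}\times P^{N+1}\to P^{2N-j}$ be axial, with $N\ge6$. Assume that $j\in\{0,2\}$, or that $j=1$ and $N$ is odd. Then the restriction of $\sigma$ to $P^N\times P^N$ can be deformed, within $P^{2N-j}$, into $P^{2N-j-1}$.
\end{lemma}

\begin{proof}
We must deform the restriction off a point. In this range of dimensions, the complete obstruction is the normal bordism class, in the homotopy fiber, of the $j$-dimensional preimage of a regular value \cite{HQ,KW}. This preimage has trivial normal bundle, and $L_1\cong L_2$ on it. So its stable tangent bundle is $(2N+2)L$. The map from the homotopy fiber to $P^\infty$ that classifies $L$ is $N$-connected. Hence the obstruction lies in the stable homotopy group $\pi_{b+j}(P_b^\infty)$ of a stunted projective spectrum, where $b=-2N-2$.

Now $P^N\times P^N$ is the zero set of a section of $L_1\oplus L_2$ over $P^{N+1}\times P^{N+1}$. So the obstruction is the image of the corresponding class for $\sigma$ under the collapse map
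\[
\pi_{b+j}(P_{b-2}^\infty)\longrightarrow\pi_{b+j}(P_b^\infty).
\]
We show that this map is zero. For $j=0$, the source is finite and the target is $\Z$.

Otherwise we use the Atiyah--Hirzebruch spectral sequence, writing $\zeta[i]$ for the class $\zeta$ on the $i$-cell. Integral homology vanishes on the even cells above the bottom one. The $(i+2)$-cell is attached to the $i$-cell by $\eta$ exactly when $i\equiv2,3\pmod4$.

\smallskip\noindent\textbf{Case (1): $N$ is even and $j=2$.} Here $b\equiv2\pmod4$. The $E^2$-term for $P_b^\infty$ in total degree $b+2$ is generated by $\eta^2[b]$ and $\eta[b+1]$. These are the $d_2$-images of $\eta[b+2]$ and $[b+3]$. So the target is zero.

\smallskip\noindent\textbf{Case (2): $N$ is odd and $j\in\{1,2\}$.} Here $b\equiv0\pmod4$. In the $E^2$-term for $P_{b-2}^\infty$, the classes of total degree $b+1$ or $b+2$ on cells of dimension at least $b$ are
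\[
[b+1],\qquad\eta[b],\qquad\eta[b+1],\qquad\eta^2[b].
\]
Their $d_2$-images are, respectively,
\[
\eta[b-1],\qquad\eta^2[b-2],\qquad\eta^2[b-1],\qquad\eta^3[b-2],
\]
and all are non-zero. So every element of the source comes from the $(b-1)$-skeleton, which is collapsed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: exact}]
In all three cases, the asserted value is the cup length \eqref{eq: zcl2}. So only the upper bounds need proof.

An immersion of $P^{2n}$ in $\R^{\rho_0}$ gives an axial map $\sigma\colon P^{2n}\times P^{2n}\to P^{\rho_0}$ \cite{AGJ}. We deform $\sigma$ so that
\[
\sigma(P^{2n-q}\times P^{2n-q})\subset P^{\rho_q}
\]
for a non-increasing sequence $\rho_q$, taking $q=1,2,\ldots$ in turn. Each deformation takes place within the previous target. By the homotopy extension property, it extends to the larger products without leaving their targets.

\smallskip\noindent\textbf{Case (1): $n=2^e+1$.} Sanderson's immersion of $P^{4s+3}$ in $\R^{8s}$ for $s\ge1$ \cite{San} restricts to $P^{2n}$ and gives $\rho_0=4n-4$. Lemma~\ref{lem: shrink} with $j=2$ gives $\rho_1=4n-5$. Keep $\rho_2=4n-5$. For $q\ge3$, cellular approximation gives $\rho_q=4n-2q$.

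The resulting map is $1$-flagged as a map to $P^{4n-4}$. As a map to $P^{4n-3}$, it is $r$-flagged for all $r$. Since $n\ge5$, Theorem~\ref{thm: flag} applies to both, and gives the first two values.

\smallskip\noindent\textbf{Case (2): $n=2^e+2$.} It is known that $P^{2^r+4}$ immerses in $\R^{2^{r+1}+2}$ for $r\ge3$; see \cite{DavT}. So we may take $\rho_0=\rho_1=4n-6$. Apply Lemma~\ref{lem: shrink} with
\[
(N,j)=(2n-2,2),\quad(2n-3,1),\quad(2n-4,0).
\]
This gives $\rho_2=4n-7$, $\rho_3=4n-8$ and $\rho_4=4n-9$. For $q\ge5$, cellular approximation gives $\rho_q=4n-2q$.

Thus $\rho_q\le4n-5-q$ for all $q$, and the map to $P^{4n-5}$ is $r$-flagged for all $r$. Since $n\ge6$, Theorem~\ref{thm: flag} gives $\TC_2(SP^n(N_g))\le4n-5$ for every $g$.
\end{proof}

\end{document}
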